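\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\cf}{\mathfrak c}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Centers of submanifolds by local averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Belegradek and Ghomi on continuous
equivariant selection of interior points from compact $C^1$ submanifolds of a
Riemannian manifold, including its relative form. An iterated center of mass
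pushes any point near a submanifold into its interior. This reduces the theorem
to Tietze's extension theorem and an induction on isotropy groups. The proof needs
neither fiber bundles nor any regularity of fixed point sets.
\end{abstract}
\maketitle

\section{Introduction}\label{sec: intro}

A convex body contains its center of mass, but a bent disk usually does not.
One may still hope to mark a point inside every disk, so that the mark moves
continuously with the disk and respects isometries. Belegradek and
Ghomi~\cite{BG} found a general condition under which this is possible.
Here we give a simpler proof of their theorem.

Let $M$ be a smooth connected Riemannian manifold and $G$ a closed subgroup of
its isometry group. Write $\X(M)$ for the set of compact connected $C^1$
submanifolds of $M$, with or without boundary, in the $C^1$ topology
(see Section~\ref{sec: space}). A {\em center\,} on $Y\subset\X(M)$ is a
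continuous map $\cf\colon Y\to M$ with
$\cf(D)\in\Int D:=D\setminus\partial D$ for all $D\in Y$. It is
{\em $G$-equivariant\,} if $Y$ is $G$-invariant and $\cf(gD)=g\,\cf(D)$ for all
$g\in G$. In that case $\cf(D)$ must belong to the set $D^{G_D}$ of points of $D$
fixed by the group $G_D=\{g\in G: gD=D\}$. Put
\[
\D:=\{D\in\X(M)\,:\,D^{G_D}\text{ is contractible}\}.
\]

\begin{thm}[{\cite[Theorem 1.1]{BG}}]\label{thm: main}
There is a $G$-equivariant center on $\D$. If a $G$-equivariant center is given
on a closed set $A\subset\X(M)$, then the center on $\D$ may be taken to
coincide with it on $A\cap\D$.
\end{thm}

In~\cite{BG} the assumption that $G$ is closed is tacit: it enters through the
properness of the action and the compactness of $G_D$. We show in
Appendix~\ref{sec: closed} that the statement is false without it.

The proof in~\cite{BG} stratifies $\D$ by the dimension of $D^{G_D}$. Using
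smoothing and rigidity of $C^1$ group actions, it shows that the sets $D^{G_D}$
are $C^1$ manifolds which form a locally trivial bundle over each stratum, and
then over its orbit space. Sections come from a theorem on bundles whose fibers
are absolute retracts. They are joined across strata by means of an equivariant
embedding of $M$ in a Hilbert space, a tubular neighborhood there, and an extension
theorem for proper actions. The sequel~\cite{BG2} shortens this scheme for Jordan
domains in surfaces, where conformal maps trivialize the bundles.

We replace these steps by one elementary construction. Given a point close to a
submanifold $D$ of a Euclidean space, move it to the center of mass of a nearby
piece of $D$ that avoids $\partial D$, and repeat at smaller and smaller scales.
The limit lies in $\Int D$ and depends continuously on the data. It is also
equivariant, since no choices are made (Proposition~\ref{prop: r}). Thus it is
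enough to select a point {\em near\,} $D$, and for this Tietze's theorem is
available. Apart from general topology and basic properties of isometry groups,
we quote only the slice theorem and the Mostow--Palais embedding theorem.

Several of the ideas below have a history. Taking convex combinations at
geometrically decreasing scales is Michael's method for paraconvex
sets~\cite{Mic}. Repov\v s and Semenov~\cite{RS} used it to choose retractions
onto such sets continuously, and Pixley~\cite{Pix} had earlier chosen retractions
onto arcs in order to select points from them. Our variant uses explicit averages
to gain equivariance, and a cutoff at the boundary to land in the interior.
Lemma~\ref{lem: local} is the classical argument that softness of a sheaf is a
local property~\cite{God}, see also~\cite{Dol}. Induction on isotropy groups is a
standard way to extend equivariant maps~\cite{Pal60, Jaw}. From~\cite{BG} we keep
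the use of slices, and the plan of extending a center to a neighborhood of the
more symmetric submanifolds before treating the others.

\section{Background on group actions}\label{sec: groups}

In this section $G$ is any Lie group acting continuously and isometrically on a
metric space $X$. A {\em $G$-map\,} is a continuous equivariant map. We write $G_x$
for the isotropy group of $x$, $X^H$ for the fixed point set of a subgroup $H$,
and $GT$ for the union of the orbits that meet $T\subset X$.

\begin{lem}[Slice theorem, {\cite[Section 2.3]{Pal61}}]\label{lem: slice}
Suppose that each point of $X$ has a neighborhood $U$ for which
$\{g\in G: gU\cap U\ne\emptyset\}$ has compact closure. Then for each $x\in X$ the
group $H=G_x$ is compact, and there is a $G$-map $\pi$ from an invariant open
neighborhood of $x$ to $G/H$ with $\pi(x)=eH$.
\end{lem}

The set $S=\pi^{-1}(eH)$ is called a {\em slice\,} at $x$. It is $H$-invariant,
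and the domain of $\pi$ is $GS$.

\begin{lem}\label{lem: slice facts}
Let $S$ be a slice at $x$, and let $T\subset S$ be $H$-invariant.
\begin{itemize}
\item[\textup{(i)}] $G_y\subset H$ for all $y\in S$.
\item[\textup{(ii)}] If $T$ is open, or closed, in $S$, then so is $GT$ in $GS$.
\item[\textup{(iii)}] Any $H$-map $f$ from $T$ to a $G$-space extends uniquely to a
$G$-map on $GT$.
\end{itemize}
\end{lem}
\begin{proof}
If $y$ and $gy$ both lie in $S$, then applying $\pi$ gives $g\in H$. This proves
(i), and shows that $GT\cap S=T$ and that $gy\mapsto gf(y)$ is well defined on $GT$.
Composing $\pi$ with a local section of $G\to G/H$, we may locally write
$w\in GS$ as $g(w)y(w)$, where $g(w)\in G$ and $y(w)\in S$ are continuous in $w$.
Then $w\in GT$ exactly when $y(w)\in T$, and the extension of $f$ is
$w\mapsto g(w)f(y(w))$. This gives (ii) and (iii).
\end{proof}

By (ii), the intersection of $S$ with an open ball about $x$ is again a slice. So
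slices can be taken arbitrarily small.

A {\em Euclidean $H$-space\,} is a finite-dimensional Euclidean space with an
orthogonal action of a compact Lie group $H$.

\begin{lem}[Mostow--Palais, {\cite[Theorem VI.4.1]{Bre}}]\label{lem: MP}
If a compact Lie group $H$ acts smoothly on a manifold, then every compact
invariant subset has an invariant open neighborhood that embeds smoothly and
equivariantly in a Euclidean $H$-space.
\end{lem}

\begin{lem}[Tietze--Gleason]\label{lem: TG}
Let $Z$ be a closed invariant subset of a metrizable $H$-space $S$. Then every
$H$-map from $Z$ to a Euclidean $H$-space extends to an $H$-map on $S$.
\end{lem}
\begin{proof}
Take a continuous extension $f$ by Tietze's theorem, and replace it by its Haar
average $y\mapsto\int_H h^{-1}f(hy)\,dh$.
\end{proof}

\section{Space of submanifolds and local averaging}\label{sec: space}

From now on $M$ and $G$ are as in Section~\ref{sec: intro}. Then $G$ is a Lie group
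acting smoothly and properly on $M$~\cite[Theorems I.4.7 and VI.3.4]{KN}; properness
means that $\{g\in G: gK\cap K\neq\emptyset\}$ is compact for each compact $K\subset M$.

The space $\X(M)$ is the disjoint union, over diffeomorphism types, of the quotients
$\Emb^1(D,M)/\Diff^1(D)$. Thus $D_i\to D$ means that for large $i$ we have
$D_i=f_i(D)$, where the embeddings $f_i\colon D\to M$ converge to the inclusion in
the $C^1$ topology.

\begin{lem}\label{lem: metric}
The topology of $\X(M)$ is given by a $G$-invariant metric $d$. Every invariant
subspace $X\subset\X(M)$ satisfies the hypothesis of Lemma~\ref{lem: slice},
and $X/G$ is metrizable.
\end{lem}
\begin{proof}
Recall that if a group acts on a metric space by isometries, then the distance
between orbits is a pseudometric that induces the quotient topology.

The map $v\mapsto(v/|v|,\log|v|)$ identifies the nonzero tangent vectors of $M$ with
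$SM\times\R$, where $SM$ is the unit tangent bundle with its Sasaki metric. Let $\rho$ be
the Riemannian distance in this product, truncated at $1$. It is invariant under $G$ and
under multiplication of vectors by a positive constant. For $\dim D>0$ and
$f,f'\in\Emb^1(D,M)$ set
\[
\hat d(f,f')=\sup\{\rho(df(v),df'(v))\,:\,0\ne v\in TD\}.
\]
The supremum may be taken over the compact set of unit vectors, so $\hat d$ induces the
$C^1$ topology. Both $G$ and $\Diff^1(D)$ preserve $\hat d$. Hence $\hat d$ descends to a
$G$-invariant pseudometric $d$ on $\Emb^1(D,M)/\Diff^1(D)$. This is a metric because
it dominates the Hausdorff distance truncated at $1$. For one-point submanifolds use the
truncated distance of $M$, and put $d=1$ between different diffeomorphism types.

If $K$ is a compact neighborhood of $D\in X$ in $M$, then $U=\{D'\in X: D'\subset K\}$ is
a neighborhood of $D$ in $X$, and $gU\cap U\ne\emptyset$ implies $gK\cap K\ne\emptyset$.
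This is the hypothesis of Lemma~\ref{lem: slice}. Finally, if $g_iD'\to D$, then by
properness a subsequence of $g_i$ converges in $G$, so $D$ is in the orbit of $D'$.
Hence distinct orbits are at positive distance.
\end{proof}

In the rest of this section the ambient manifold is a Euclidean space $V$. The distance
to the empty set is understood to be $\infty$. For $D\in\X(V)$, $x\in V$ and $t>0$ let
\[
P(D,x,t):=\{y\in D\,:\,|y-x|<3t,\ \ \dist(y,\partial D)>t\}.
\]
We call $D$ {\em $\e$-flat\,} if, whenever $0<t\le\e$ and $\dist(x,D)\le t$, the set
$P(D,x,t)$ is nonempty and every point $z$ of its closed convex hull satisfies
\begin{equation}\label{eq: flat}
\dist(z,D)\le t/10,\qquad \dist(z,\partial D)\ge t/2.
\end{equation}
This property is invariant under isometries of $V$. Planes and half-planes of any
dimension satisfy it with room to spare, which is the reason for the next lemma.

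\begin{lem}\label{lem: flat}
For each $J\in\X(V)$ there is $\e>0$ such that all $D$ in some neighborhood of $J$
are $\e$-flat.
\end{lem}
\begin{proof}
This is clear if $J$ is a point, so let $k=\dim J>0$. If the lemma is false, then the
requirement on $P_i=P(D_i,x_i,t_i)$ fails for some sequence with $D_i\to J$, $t_i\to0$
and $\dist(x_i,D_i)\le t_i$. Write $D_i=f_i(J)$, where $f_i$ converges in $C^1$ to the
inclusion $f\colon J\to V$. Pick $p_i\in J$ with $|f_i(p_i)-x_i|\le t_i$, and pass
to a subsequence so that $p_i\to p$. We magnify $D_i$ by the map
$\phi_i(y)=(y-f_i(p_i))/t_i$.

Use a chart to identify a neighborhood of $p$ in $J$ with a convex relatively open subset
of the closed half-space $\R^k_+$, and let $\Lambda=df_p\colon\R^k\to V$. The half-spaces
$E_i=(\R^k_+-p_i)/t_i$ are parallel and contain $0$. So after passing to a subsequence they
converge to a set $E\ni0$ which is a half-space or all of $\R^k$. For any sequence
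$u_i\to p$ in $J$, integrating $df_i$ from $p_i$ to $u_i$ gives
\begin{equation}\label{eq: blowup}
\phi_i(f_i(u_i))=\Lambda v_i+o(|v_i|),\qquad\text{where } v_i=(u_i-p_i)/t_i\in E_i.
\end{equation}
Here $u_i\in\partial J$ exactly when $v_i\in\partial E_i$. Every bounded sequence
$v_i\in E_i$ arises in this way for large $i$. Conversely, if $u_i\in J$ and
$\phi_i(f_i(u_i))$ is bounded, then $u_i\to p$ because $f_i\to f$ uniformly, and then
$v_i$ is bounded by~\eqref{eq: blowup} because $\Lambda$ is injective. The same holds
along subsequences. Consequently, with $L=\Lambda E$ and $\partial L=\Lambda(\partial E)$,
\[
\phi_i(D_i)\to L\qquad\text{and}\qquad\phi_i(\partial D_i)\to\partial L,
\]
in the sense that the distance functions to these sets converge uniformly on bounded
subsets of $V$, as maps to $[0,\infty]$.

Since $L$ is a plane or a half-plane containing $0$, it has a point $y$ with
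$|y|\le 3/2\le\dist(y,\partial L)$. As $|\phi_i(x_i)|\le1$, points of $\phi_i(D_i)$
converging to $y$ eventually lie in $\phi_i(P_i)$. So $P_i\ne\emptyset$ for large $i$.

The sets $\phi_i(P_i)$ lie in the ball of radius $4$ about $0$, and they can accumulate
only on the convex set $\{y\in L:\dist(y,\partial L)\ge1\}$. For large $i$ they therefore lie
in its closed $\frac1{20}$-neighborhood, and so do their closed convex hulls. Thus every
point $z$ of these hulls has $|z|\le4$, $\dist(z,L)\le\frac1{20}$ and
$\dist(z,\partial L)\ge\frac{19}{20}$. By the convergence of the distance functions,
\eqref{eq: flat} holds on the closed convex hull of $P_i$ for large $i$,
a contradiction.
\end{proof}

\begin{prop}\label{prop: r}
Fix $\e>0$, and let $\Omega\subset\X(V)\times V\times\R$ consist of all $(D,x,t)$ such that
$D$ is $\e$-flat and $\dist(x,D)\le t\le\e$. There is a continuous map
$r\colon\Omega\to V$ such that
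\begin{itemize}
\item[\textup{(a)}] $r(D,x,0)=x$,
\item[\textup{(b)}] $r(D,x,t)\in\Int D$ if $t>0$,
\item[\textup{(c)}] $r(hD,hx,t)=h\,r(D,x,t)$ for every isometry $h$ of $V$.
\end{itemize}
\end{prop}
\begin{proof}
Let $(D,x,t)\in\Omega$ with $t>0$. The continuous function
\[
w(y)=\max\big\{0,\ \min\{3t-|y-x|,\ \dist(y,\partial D)-t\}\big\}
\]
on $D$ is positive exactly on the nonempty set $P(D,x,t)$. So the center of mass
\[
b(D,x,t):=\frac{\int_D y\,w(y)\,dy}{\int_D w(y)\,dy},
\]
where $dy$ is the volume measure of $D$, is defined and lies in the closed convex hull of
$P(D,x,t)$. The map $b$ commutes with isometries. It is also continuous: if
$(D_i,x_i,t_i)\to(D,x,t)$, pull the integrals back to $D$ by embeddings that converge in
$C^1$ to the inclusion, and note that the integrands and the Jacobians converge uniformly.

By the first inequality in~\eqref{eq: flat} we have $(D,b(D,x,t),t/10)\in\Omega$. So we
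may iterate:
\[
z_0=x,\qquad z_{j+1}=b(D,z_j,10^{-j}t).
\]
Then $\dist(z_j,D)\le10^{-j}t$ and $|z_{j+1}-z_j|\le3\cdot10^{-j}t$. Hence $z_j$
converges, uniformly in $(D,x,t)$, to a point $r(D,x,t)\in D$. The limit is continuous for
$t>0$ and satisfies (c). The second inequality in~\eqref{eq: flat} gives
\[
|r(D,x,t)-z_1|\le t/3<t/2\le\dist(z_1,\partial D),
\]
which proves (b). Finally $|r(D,x,t)-x|\le4t$, so (a) extends $r$ continuously to $t=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm: main}}\label{sec: proof}

Call a $G$-invariant set $Y\subset\D$ {\em soft\,} if every $G$-equivariant center on a
relatively closed invariant subset of $Y$, possibly empty, extends to a $G$-equivariant
center on $Y$. Relatively closed invariant subsets of a soft set are soft. Our goal is to
show that $\D$ is soft, and the first lemma makes this a local question.

\begin{lem}\label{lem: local}
An open invariant set $Y\subset\D$ is soft if each of its points has a soft neighborhood
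in $\D$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem: metric} the space $\D/G$ is metrizable. Each point of $Y/G$ is the center
of a closed ball in $\D/G$ whose preimage lies in $Y$ and in a soft set. By paracompactness,
the cover of $Y/G$ by the interiors of these balls has a locally finite closed refinement.
Its preimage is a locally finite closed cover $\{C_\alpha\}$ of $Y$ by soft sets.

Well-order the indices, and let $\cf$ be a $G$-equivariant center on a closed invariant
subset $A$ of $Y$. Suppose that $\cf$ has been extended compatibly over all $C_\beta$ with
$\beta<\alpha$. By local finiteness, $A_\alpha=A\cup\bigcup_{\beta<\alpha}C_\beta$ is closed
in $Y$ and $\cf$ is continuous on it. Since $C_\alpha$ is soft, we can extend $\cf$ from
$A_\alpha\cap C_\alpha$ to $C_\alpha$. This recursion defines $\cf$ on $Y$, and local
finiteness again gives continuity.
\end{proof}

The next lemma is the only place where contractibility is used.

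\begin{lem}\label{lem: near fixed}
Let $J\in\D$ and $H=G_J$. There is a slice $S$ at $J$ in $\D$ such that every
$H$-equivariant center on a closed $H$-invariant subset $A$ of $S$ extends to an
$H$-equivariant center on a closed $H$-invariant neighborhood $B$ of $A\cup S^H$ in $S$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem: MP} we may regard an $H$-invariant open neighborhood $O$ of $J$ in $M$ as
a submanifold of a Euclidean $H$-space $V$. All distances between points will be measured
in $V$. Take $\e$ from Lemma~\ref{lem: flat} and $r$ from Proposition~\ref{prop: r}.

We first retract $V^H$ onto $J^H=J\cap V^H$. Let $\kappa\colon J^H\times[0,\e]\to J^H$ be a
homotopy from the identity to a constant $o$. For $x\in V^H$ put $\delta=\dist(x,J)$. If
$\delta\le\e$, then $r(J,x,\delta)\in J^H$ by Proposition~\ref{prop: r}. So
\[
q(x):=\begin{cases}\kappa\big(r(J,x,\delta),\delta\big)&\text{if }\delta\le\e,\\
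o&\text{if }\delta\ge\e\end{cases}
\]
defines a continuous retraction $q\colon V^H\to J^H$.

Next we relax $q$ so that it fixes a whole neighborhood of $J^H$. Let $Q(x)$ be the point
nearest to $x$ in the closed ball of radius $\e/2$ about $q(x)$ in $V^H$. Then
$Q\colon V^H\to V^H$ is continuous and takes values within $\e/2$ of $J$. It is the identity
outside the closed set $\{x\in V^H:|x-q(x)|\ge\e/2\}$, which misses the compact set $J$.
Hence we can choose the slice $S$ so small that every $D\in S$ lies in $O$, is $\e$-flat,
and satisfies
\begin{equation}\label{eq: Q}
Q(x)=x\ \text{ for }x\in D\cap V^H,\qquad \dist(Q(x),D)<\e\ \text{ for }x\in V^H.
\end{equation}

Now let $\cf$ be an $H$-equivariant center on $A$. For $D\in A\cap S^H$ we have
$\cf(D)\in D\cap V^H$. Extend $\cf|_{A\cap S^H}$ to a continuous map $S^H\to V^H$ by
Tietze's theorem, and compose it with $Q$. By~\eqref{eq: Q} the composite still agrees with
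$\cf$ on $A\cap S^H$, and together with $\cf$ it forms an $H$-map $f\colon A\cup S^H\to V$
with $\dist(f(D),D)<\e$. Extend $f$ to an $H$-map $S\to V$ by Lemma~\ref{lem: TG}, and set
\[
t(D):=\max\big\{\dist(f(D),D),\ \min\{\e/2,\,d(D,A)\}\big\},\qquad D\in S.
\]
The function $t$ is continuous and $H$-invariant, vanishes exactly on $A$, and is less than
$\e$ on $A\cup S^H$. So $B=\{D\in S: t(D)\le\e\}$ is a closed $H$-invariant neighborhood of
$A\cup S^H$ in $S$. By Proposition~\ref{prop: r},
\[
D\longmapsto r\big(D,f(D),t(D)\big)
\]
is an $H$-map $B\to O\subset M$ which equals $\cf$ on $A$ and sends each
$D\in B\setminus A$ into $\Int D$. This is the required center.
\end{proof}

\begin{thm}\label{thm: soft}
The space $\D$ is soft.
\end{thm}
\begin{proof}
By Lemma~\ref{lem: local} it suffices to find a soft neighborhood of each $J\in\D$. Let
$H=G_J$. We use induction on the pair consisting of the dimension of $H$ and the number of its
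components, ordered lexicographically. This pair strictly decreases when a compact Lie group
is replaced by a proper closed subgroup.

Take $S$ from Lemma~\ref{lem: near fixed}. If $D\in S\setminus S^H$, then $G_D$ is a proper
closed subgroup of $H$ by Lemma~\ref{lem: slice facts}(i). So by induction every point of the
(possibly empty) open set $Y=G(S\setminus S^H)$ has a soft neighborhood in $\D$, and $Y$ is soft
by Lemma~\ref{lem: local}.

We claim that $GS$ is soft. Let $\cf$ be a $G$-equivariant center on a closed invariant subset
$A$ of $GS$. Lemma~\ref{lem: near fixed} extends $\cf|_{A\cap S}$ to a closed $H$-invariant
neighborhood $B$ of $(A\cap S)\cup S^H$ in $S$. By Lemma~\ref{lem: slice facts}(iii) this
gives a $G$-equivariant center on $GB$ that agrees with $\cf$ on $A=G(A\cap S)$. By
Lemma~\ref{lem: slice facts}(ii), $GB$ is a closed neighborhood of $G(S^H)$ in $GS$. As $Y$ is
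soft, we can extend the center from $GB\cap Y$ to $Y$. The resulting map on $GS=GB\cup Y$ is
continuous, because $Y$ and the interior of $GB$ form an open cover of $GS$. Thus $GS$ is a soft
neighborhood of $J$.
\end{proof}

Theorem~\ref{thm: main} follows by extending the empty center, or the given center on the closed
invariant subset $A\cap\D$ of $\D$.

\appendix

\section{Nonclosed groups of isometries}\label{sec: closed}

If $G$ is an arbitrary group of isometries, then Theorem~\ref{thm: main} applies to its closure,
and the resulting center is $G$-equivariant. The following example shows that the
contractibility hypothesis must then be imposed on the closure rather than on $G$.

\begin{prop}
Let $M=\R P^3$ with its round metric, and let $G$ be the group of isometries induced by the
matrices in $SO(4)$ with rational entries. There is $D\in\X(M)$ such that $D^{G_D}$ is a point,
but the $G$-orbit of $D$ has no $G$-equivariant center.
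\end{prop}
\begin{proof}
Let $D$ be the projective plane of lines orthogonal to $v=e_1+\sqrt2\,e_2$. A rational rotation
that preserves $D$ fixes $v$, after a change of sign that does not affect its action on $M$. Since
$\sqrt2$ is irrational, it then fixes $e_1$ and $e_2$. So $G_D$ consists of the rational rotations
of the $e_3e_4$-plane. These include the quarter turn, and hence $D^{G_D}$ is the single line
spanned by $\sqrt2\,e_1-e_2$.

Suppose that $\cf$ is a $G$-equivariant center on the orbit of $D$, and let $h\in SO(4)$ fix $v$.
Rational matrices are dense in $SO(4)$, because rotations of the coordinate planes generate this
group and rational points are dense in the circle. Choose rational $g_i\to h$. Then
$g_iD\to hD=D$, and so
\[
h\,\cf(D)=\lim g_i\,\cf(D)=\lim\cf(g_iD)=\cf(D).
\]
This is impossible, since the rotations fixing $v$ act transitively on $D$.
\end{proof}

\end{document}
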